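\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}{Observation}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\F{\mathcal{F}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Hereditary properties of oriented and directed graphs]{Hereditary properties of oriented and directed graphs:\\ speeds, jumps and typical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{entropy} of a hereditary property $\P$ is the limit of $\log_2|\P^n|/\binom n2$, where $\P^n$ is the set of its members on $\{1,\ldots,n\}$. For graphs the possible entropies are given by the Alekseev--Bollob\'as--Thomason theorem, and the typical members were described by Alon, Balogh, Bollob\'as and Morris.

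We solve both problems for oriented graphs. We determine the set of possible entropies, and show that it is well-ordered, of order type $\omega^\omega+1$, so the speed jumps at every entropy. A property of entropy $c$ has speed $2^{c\binom n2+O(n^{2-\eps})}$, and almost all of its members split, after deleting $n^{1-\eps}$ vertices, into boundedly many parts according to one of finitely many patterns. For directed graphs we show that the speed jumps everywhere below $6^{n^2/4}$, that it does not jump at $6^{n^2/4}$, and that the entropies fill an interval $[2-\delta,2]$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In a directed graph, a pair of vertices is in one of four \emph{states}: it spans no arc, one of the two possible arcs, or both. An \emph{oriented graph} is a directed graph in which the last state does not occur; tournaments and posets are examples. A \emph{hereditary property} is a class $\P$ which is closed under isomorphism and induced subgraphs, and has arbitrarily large members. Let $\P^n$ be the set of its members with vertex set $[n]$. The function $n\mapsto|\P^n|$ is the (labelled) \emph{speed} of $\P$, and
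$$c(\P)=\lim_{n\to\infty}\frac{\log|\P^n|}{\binom n2}$$
is its \emph{entropy}. All logarithms are to base $2$. A property of oriented graphs is \emph{proper} if it omits some oriented graph.

Since the work of Scheinerman and Zito~\cite{SZ}, the basic question in this area has been which speeds are possible. For graphs, Alekseev~\cite{Ale} and Bollob\'as and Thomason~\cite{BT} proved that the entropy is either $1$, or $1-1/r$ for some $r\in\N$. In the latter case, Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} showed that the speed is $2^{(1-1/r)\binom n2+O(n^{2-\eps})}$, and that almost every member consists of $r$ parts of bounded VC-dimension and at most $n^{1-\eps}$ further vertices.

Balogh, Bollob\'as and Morris~\cite{BBM} took up the question for posets, tournaments, oriented graphs and directed graphs. They found the first jump for each of these structures (see also~\cite{BBMt}), showed that a property of posets has entropy $0$ or $1/2$, and left most of the range up to $4^{\binom n2}$ open. Labelled speeds below $n^{(1-o(1))n}$ have since been classified, in every finite relational language, by Laskowski and Terry~\cite{LT}. Much less was known at the top of the range. Alekseev and Sorochan~\cite{AS} proved that no property of oriented graphs has entropy in $(0,1/2)$, and K\"uhn, Osthus, Townsend and Zhao~\cite{KOTZ} treated forbidden tournaments and cycles. Terry~\cite{Ter} and Falgas-Ravry, O'Connell, Str\"omberg and Uzzell~\cite{FOSU,FOU} expressed the entropy of an arbitrary property as the value of an extremal problem, and obtained approximate structure theorems when that problem is stable. The problem of describing its possible maximisers was raised in~\cite{FOSU}.

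We give the answer for oriented graphs. Put $b=\log3$. A \emph{frame} is a finite non-empty graph $\Gamma$ in which a vertex with no other neighbours may carry a loop. Its matrix $K=K_\Gamma$ is given by
$$K_{ij}=\begin{cases}1&\text{if $ij$ is an edge or a loop,}\\ b&\text{if $i\ne j$ and $ij$ is not an edge,}\\ 0&\text{if $i=j$ and $i$ has no loop,}\end{cases}$$
and $\lambda(\Gamma)$ is the maximum of $x^TKx$ over probability vectors $x$. Let $\P(\Gamma)$ consist of the oriented graphs with a vertex partition $(V_i)_{i\in\Gamma}$ of the following kind. The part $V_i$ spans a tournament if $i$ has a loop, and spans no arcs otherwise; and if $ij$ is an edge, then there is an arc between each vertex of $V_i$ and each vertex of $V_j$. There are only exponentially many partitions, so $\P(\Gamma)$ has entropy $\lambda(\Gamma)$. (Properties assembled from parts in this way were studied by Sorochan~\cite{Sor}.) Our first theorem says that these examples account for all speeds.

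\begin{thm}\label{speed}
If $\P$ is a proper hereditary property of oriented graphs, then there exist a frame $\Gamma$ and $\eps>0$ such that
$$2^{\lambda(\Gamma)\binom n2}\le|\P^n|\le2^{\lambda(\Gamma)\binom n2+n^{2-\eps}}$$
for all sufficiently large $n$.
\end{thm}

A frame is \emph{critical} if each of its proper induced subframes has a smaller value of $\lambda$. The maximum defining $\lambda(\Gamma)$ is then attained at a unique vector $\xi=\xi(\Gamma)$.

\begin{thm}\label{jumps}
The entropies of hereditary properties of oriented graphs are $\log3$ and the numbers $\lambda(\Gamma)$. Moreover:
\begin{enumerate}
\item[$(a)$] They form a closed, well-ordered set of order type $\omega^\omega+1$. In particular, every entropy is followed by a gap.
\item[$(b)$] Each value is taken by only finitely many critical frames.
\end{enumerate}
\end{thm}

The five smallest entropies are $0$, $\frac12$, $\frac23$, $\frac34$ and $\frac12\log3$, and the smallest limit point is $1$.

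Next we describe the typical members. A $d\times d$ array of states \emph{occurs} between disjoint vertex sets $U$ and $U'$ if it records the states between some $d$ distinct vertices of $U$ and some $d$ distinct vertices of $U'$.

\begin{thm}\label{structure}
Let $\P$ be a proper hereditary property of oriented graphs. There exist $\eps>0$, $d\in\N$, and hereditary properties $\Q_0$ and $\Q_1$ of entropies $0$ and $1$, for which the following holds. For large $n$, all but a proportion $2^{-n^{3/2}}$ of the graphs $G\in\P^n$ have a partition $V_0\cup\bigcup_{i\in\Gamma}V_i$, where $\Gamma$ is a critical frame with $\lambda(\Gamma)=c(\P)$, such that
\begin{enumerate}
\item[$(a)$] $|V_0|\le n^{1-\eps}$, and $|V_i|=(\xi_i+o(1))n$ for each $i\in\Gamma$;
\item[$(b)$] $G[V_i]\in\Q_1$ if $i$ has a loop, and $G[V_i]\in\Q_0$ otherwise;
\item[$(c)$] if $ij$ is an edge and $i\ne j$, then one of the $3^{d^2}$ arrays of size $d\times d$ does not occur between $V_i$ and $V_j$.
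\end{enumerate}
\end{thm}

The members of $\Q_0$ have bounded VC-dimension, since otherwise $|\Q_0^n|\ge2^{\lfloor n^2/4\rfloor}$. Thus Theorems~\ref{speed} and~\ref{structure} are the counterpart for oriented graphs of the main theorem of~\cite{ABBM}.

Allowing the fourth state changes the answer completely, and we can say exactly where the jumps first fail.

\begin{thm}\label{directed}
For hereditary properties of directed graphs, the following hold.
\begin{enumerate}
\item[$(a)$] Every entropy $c<\log\sqrt6$ is followed by a gap, and every property with such an entropy has speed $2^{c\binom n2+O(n^{2-\eps})}$ for some $\eps>0$.
\item[$(b)$] There are entropies decreasing strictly to $\log\sqrt6$. Moreover, for every $f(n)=o(n^2)$ there is a property of entropy $\log\sqrt6$ with $|\P^n|\ge6^{n^2/4}\,2^{f(n)}$ for all large $n$.
\item[$(c)$] For some $\delta>0$, every number in $[2-\delta,2]$ is an entropy.
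\end{enumerate}
\end{thm}

Several of our tools come from earlier work. Dense matrices were introduced by Brown, Erd\H{o}s and Simonovits~\cite{BES1,BES2}, who proved that the extremal \emph{arc densities} of directed graphs are well-ordered. Their link with definite quadratic forms is due to Sidorenko~\cite{Sid}, and Lemma~\ref{clique} follows Hoffman's~\cite{Hof} treatment of large cliques. The conditioning in Lemma~\ref{pin} is a form of `pinning', as in~\cite{RT}, and the packing of obstructions in Section~\ref{S:typical} follows~\cite{ABBM}. Spectral constructions of non-jumps go back to R\"odl and Sidorenko~\cite{RS} (see also~\cite{HLR}), and the caterpillars in Section~\ref{S:directed} to Shearer~\cite{She}. For Tur\'an densities of hypergraphs, a semigroup structure like the one we use was found by Grosu~\cite{Gro}, and intervals by Liu and Pikhurko~\cite{LP}.

In Section~\ref{S:templates} we relate speeds to matrices. Theorems~\ref{speed} and~\ref{jumps} are proved in Section~\ref{S:oriented}, Theorem~\ref{structure} in Section~\ref{S:typical}, and Theorem~\ref{directed} in Section~\ref{S:directed}.

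\section{Templates and Matrices}\label{S:templates}

Let $k$ be the number of states, so $k=3$ for oriented graphs and $k=4$ for directed graphs. A \emph{$k$-matrix} is a finite symmetric matrix whose entries, called \emph{weights}, lie in $\{\log1,\ldots,\log k\}\subset\{0,1,b,2\}$. We write $A[S]$ for a principal submatrix and $J$ for the all-ones matrix. Let $\lambda(A)$ be the maximum of $x^TAx$ over probability vectors, and let $\Lambda_k$ be the set of values of $\lambda$ on $k$-matrices. We use two facts about $b$: it is transcendental, by the Gelfond--Schneider theorem, and $(b-1)\sqrt3>1$.

Call $A$ \emph{dense} if every proper principal submatrix has a smaller value of $\lambda$. Every element of $\Lambda_k$ is attained by a dense matrix.

\begin{obs}\label{dense}
Let $A$ be dense and $\lambda=\lambda(A)$. Then $A$ has a unique maximiser $\xi$, which is positive and satisfies $A\xi=\lambda\mathbf1$. Also $y^TAy<0$ for every non-zero $y$ with $\sum y_i=0$. Hence $\lambda J-A$ is positive semidefinite, and $2A_{uv}>A_{uu}+A_{vv}$ for $u\ne v$.
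\end{obs}

Indeed, any maximiser $\xi$ is positive, so $A\xi=\lambda\mathbf1$. If $y^TAy\ge0$, then moving from $\xi$ in the direction $y$ would give a maximiser on the boundary of the simplex. For the last two assertions, write an arbitrary vector as $s\xi+y$, and take $y=e_u-e_v$, respectively.

A number $\alpha\ge0$ is a \emph{jump} if $(\alpha,\alpha+\delta)\cap\Lambda_k=\emptyset$ for some $\delta>0$. Given a jump $\alpha$, fix such a $\delta$ and an integer $N\ge2$ with $(1-1/N)(\alpha+\delta)>\alpha$. An $N$-tuple of indices of $A$ is \emph{heavy} if it spans a submatrix with $\lambda>\alpha$. Let $h(A,x)$ be the probability that $N$ independent samples from the probability vector $x$ form a heavy tuple. We write $h(A)$ when $x$ is uniform.

\begin{lemma}\label{sample}
Let $\alpha$ be a jump, and let $\alpha^-=\sup(\Lambda_k\cap[0,\alpha])$. Every $k$-matrix with $\lambda>\alpha$ has a heavy tuple. Moreover, for every $k$-matrix $A$ and probability vector $x$,
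$$x^TAx\le\alpha^-+O\big(h(A,x)^{1/(N+1)}\big).$$
\end{lemma}

\begin{proof}
If $\hat x$ is the empirical distribution of $L$ independent samples from $x$, then $\E\,\hat x^TA\hat x\ge(1-1/L)x^TAx$. Taking $x$ to be a maximiser and $L=N$ gives the first assertion. It follows that, for $L\ge N$, the sample spans a matrix with $\lambda>\alpha$ with probability at most $L^Nh(A,x)$. So $(1-1/L)x^TAx\le\alpha^-+2L^Nh(A,x)$, and it remains to optimise $L$.
\end{proof}

A \emph{template} $T$ assigns to each pair $uv$ of its vertices a non-empty set $T(uv)$ of states. A \emph{realisation} of $T$ chooses one state from each set. Let $A_T$ be the matrix with zero diagonal and entries $\log|T(uv)|$, and let $w(T)=\sum_{uv}\log|T(uv)|$.

Fix a hereditary property $\P$. Call $T$ \emph{good} if all of its realisations lie in $\P$, and call a set of vertices \emph{bad} if the restriction of $T$ to it is not good. Let $\ex(n)$ be the largest value of $w(T)$ for a good template on $n$ vertices. By averaging, $\ex(n)/\binom n2$ is non-increasing. Denoting its limit by $\alpha(\P)$, we have
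\begin{equation}\label{lower}
|\P^n|\ge2^{\ex(n)}\ge2^{\alpha(\P)\binom n2}\qquad\text{for every }n.
\end{equation}

\begin{lemma}\label{fewbad}
Suppose that $\alpha=\alpha(\P)$ is a jump. Then there exist $m\ge2$ and $0<\gamma_0<1/(8m^2)$ with the following property. If $n$ is large, and $T$ is a template on $n$ vertices in which a proportion at most $n^{-1/8}$ of the $m$-sets are bad, then
$$h(A_T)\le n^{-\gamma_0}\qquad\text{and}\qquad w(T)\le\alpha^-\binom n2+n^{2-\gamma_0}.$$
\end{lemma}

\begin{proof}
Choose $\ell$ with $\ex(\ell)<(\alpha+\delta)\binom\ell2$, and put $m=N\ell$. Let $F$ be an $N\times N$ $k$-matrix with zero diagonal and $\lambda(F)>\alpha$, and let $\rho$ be the probability that a random $N$-tuple has matrix $F$ in $A_T$. Choose $N$ lists of $\ell$ independent random vertices. By $N$ applications of Jensen's inequality, as in~\cite{Erd}, the probability that every transversal of the lists has matrix $F$ is at least $\rho^{\ell^N}$.

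Suppose that this happens, and that the $m$ vertices are distinct. Choose a list $\ell$ times independently, according to a maximiser of $F$, taking a new vertex from the chosen list each time. The resulting $\ell$-set has expected total weight at least $\lambda(F)\binom\ell2>\ex(\ell)$, so our $m$-set is bad. Therefore $\rho^{\ell^N}\le n^{-1/8}+O(1/n)$. Summing over $F$ bounds $h(A_T)$ by a negative power of $n$, and Lemma~\ref{sample} then bounds $w(T)$.
\end{proof}

The next lemma produces such templates. We write $H$ for Shannon entropy and $\KL$ for relative entropy, and shall use the bound
\begin{equation}\label{support}
\KL(\pi\|p)\ge-\log p(\operatorname{supp}\pi)\ge1-p(\operatorname{supp}\pi).
\end{equation}

\begin{lemma}\label{pin}
Fix $m\ge2$, let $n$ be large, and put $\eta=n^{-1/(4m^2)}$. Let $X$ be a uniformly random member of a non-empty family $\F\subset\P^n$ which is closed under isomorphism. Then for some $t\le\sqrt n$ the following holds, where $V=[n]\setminus[t]$ and $Z$ records the states of the pairs meeting $[t]$.

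There are distributions $p_{uv}$ on the states, one for each pair in $V$ and determined by $Z$, such that:
\begin{enumerate}
\item[$(a)$] if $\pi$ is the law of $X[V]$ given $Z$, and $p=\prod p_{uv}$, then
$$\log|\F|+\E\KL(\pi\|p)\le\E\sum_{uv}H(p_{uv})+2n^{3/2};$$
\item[$(b)$] in the template $T(uv)=\{s:p_{uv}(s)\ge\eta\}$, each $m$-subset of $V$ is bad with probability at most $n^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v>t$, let $p_{uv}$ be the law of the state $X_{uv}$ given the states of all other pairs in $[t]\cup\{u,v\}$, and put
$$g_t=\E H(p_{uv})=\E\big[-\log p_{uv}(X_{uv})\big].$$
By symmetry $g_t$ does not depend on $u$ and $v$, and $2\ge g_0\ge g_1\ge\cdots\ge0$. So we may choose $t\le\sqrt n$ with $g_t-g_{t+m}\le2m/\sqrt n$. Part $(a)$ holds because $\E\KL(\pi\|p)=\binom{|V|}2g_t-H(X\mid Z)$ and $H(Z)\le2tn$.

Let $M\subset V$ have size $m$, and let $Z_M$ be the restriction of $Z$ to the pairs in $[t]\cup M$. Note that $Z_M$ determines $p_{uv}$ for $u,v\in M$. By the chain rule, $H(X[M]\mid Z_M)\ge\binom m2g_{t+m}$. So the law of $X[M]$ given $Z_M$ has expected relative entropy $O(n^{-1/2})$ with respect to $\prod_{uv\subset M}p_{uv}$. If $M$ is bad, then by~\eqref{support} this relative entropy is at least $\eta^{\binom m2}\ge n^{-1/8}$. Markov's inequality gives $(b)$.
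\end{proof}

We can now pass from speeds to matrices. The first equality below is known~\cite{FOU,Ter}.

\begin{lemma}\label{count}
The entropy $c(\P)$ exists, equals $\alpha(\P)$, and lies in the closure of $\Lambda_k$. If it is a jump, then $\log|\P^n|\le c(\P)\binom n2+O(n^{2-\gamma_0})$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pin} with $\F=\P^n$. Since $H(p_{uv})\le\log|T(uv)|+O(\sqrt\eta)$, we get
$$\log|\P^n|\le\E\,w(T)+O\big(n^{2-1/(8m^2)}\big).$$
Averaging over $m$-sets gives $\E\,w(T)\le\big(\ex(m)/\binom m2+o(1)\big)\binom n2$. As $m$ is arbitrary, this and~\eqref{lower} show that $c(\P)=\alpha(\P)$. Call this number $\alpha$.

If $\alpha$ is not a jump, then it lies in the closure of $\Lambda_k$ by definition. If it is a jump, take $m$ from Lemma~\ref{fewbad}. That lemma applies to $T$ with probability at least $1-n^{-1/8}$, so $\E\,w(T)\le\alpha^-\binom n2+O(n^{2-\gamma_0})$. This gives both $\alpha=\alpha^-$ and the stated bound.
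\end{proof}

It remains to understand large dense matrices. A \emph{clique} in $A$ is a set $C$ of indices with $A_{uu}=0$ and $A_{uv}=1$ for all distinct $u,v\in C$.

\begin{obs}\label{ramsey}
Let $c<b$ and $r\in\N$. In a dense $k$-matrix with $\lambda\le c$, every sufficiently large set of indices contains a clique of size $r$.
\end{obs}

Indeed, Ramsey's theorem gives a large subset with constant diagonal and constant off-diagonal weight. The latter is less than $b$ because $\lambda\le c$, and exceeds the former by Observation~\ref{dense}.

\begin{lemma}\label{clique}
Let $A$ be a dense $k$-matrix, and let $C$ be a clique whose size exceeds a suitable absolute constant.
\begin{enumerate}
\item[$(a)$] For each index $v$ there is a weight $a(v)\ge1$ such that $A_{uv}=a(v)$ for all but at most $50$ indices $u\in C$.
\item[$(b)$] Let $D=\{v:a(v)=1,\ A_{vv}=0\}\supset C$, and join $u,v\in D$ if $A_{uv}>1$. Every component of this graph has at most four vertices. Moreover $\lambda(A[D])\le1$, and the inequality is strict if $k=3$.
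\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{dense}, $\lambda(A)J-A$ is the Gram matrix of vectors $z_v$ with $|z_v|^2\le2$. Fix $v$, and take a maximal family of disjoint pairs $uu'$ in $C$ with $A_{uv}\ne A_{u'v}$. The vectors $z_u-z_{u'}$ are orthogonal, have squared length $2$, and satisfy $|\langle z_v,z_u-z_{u'}\rangle|\ge2-b>0.4$. By Bessel's inequality there are at most $25$ such pairs, and on the rest of $C$ the weight to $v$ is a constant $a(v)$. If $\bar z$ is the average of the vectors $z_u$ with $u\in C$, then
$$\langle z_u-\bar z,z_v-\bar z\rangle=a(u)+a(v)-1-A_{uv}+O(1/|C|)$$
for all indices $u$ and $v$. Taking $u=v$ shows that $a(v)\ne0$, which proves $(a)$.

There are finitely many $k$-matrices of order at most $5$. So the same formula shows that all principal submatrices of $J-A[D]$ of order at most $5$ are positive semidefinite. The matrix $J-A[D]$ has diagonal $1$, is at most $-(b-1)$ on the edges of our graph, and is $0$ elsewhere. A connected graph on five vertices contains $P_5$ or $K_{1,3}$, so has spectral radius at least $\sqrt3$. Since $(b-1)\sqrt3>1$, testing against its Perron vector shows that our graph has no such subgraph. Hence the components have order at most four, and $J-A[D]$ is positive semidefinite. If $k=3$ it is also non-singular, since $1/(b-1)$ is not an eigenvalue of a graph.
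\end{proof}

\section{Oriented Graph Properties}\label{S:oriented}

In this section and the next, $k=3$.

\begin{lemma}\label{frames}
The dense $3$-matrices with $\lambda<b$ are exactly the matrices of the critical frames.
\end{lemma}

\begin{proof}
The matrix of a critical frame is dense by definition, and has $\lambda<b$. Conversely, let $A$ be dense with $\lambda(A)<b$. Its diagonal entries are $0$ or $1$, and its other entries are $1$ or $b$. Suppose that $A_{vv}=1$, and let $S=\{u:A_{uv}=1\}$. We must show that $S=\{v\}$.

Let $y$ be the restriction of the maximiser to $S$, and let $s$ be its total mass. Observation~\ref{dense}, applied to $y-se_v$, gives $y^TAy\le s^2$. All weights from $v$ to indices outside $S$ equal $b$. So moving all the mass of $S$ to $v$ does not decrease the value, and $S=\{v\}$ because $A$ is dense.
\end{proof}

For a $3$-matrix with $\lambda(A)<b$, put
$$\sigma(A)=\frac{b-1}{b-\lambda(A)},$$
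and let $\sigma=0$ for the empty matrix. Let $\Sigma$ be the set of values of $\sigma$. If the indices of $A$ are partitioned into $D$ and $E$, and $x$ has mass $s$ on $D$, then
$$b-x^TAx\ge\big(b-\lambda(A[D])\big)s^2+\big(b-\lambda(A[E])\big)(1-s)^2.$$
Minimising over $s$ gives
\begin{equation}\label{subadd}
\sigma(A)\le\sigma(A[D])+\sigma(A[E]),
\end{equation}
with equality if every weight between $D$ and $E$ is $b$. In particular $\Sigma$ is closed under addition. The key point is that in a large dense matrix we can split off a piece with $\sigma$ just below $1$, and lose almost nothing in~\eqref{subadd}.

\begin{lemma}\label{split}
Let $A_1,A_2,\ldots$ be dense $3$-matrices whose orders tend to infinity, with $\sigma(A_n)\to s<\infty$. Then for large $n$ there are $s_n\in\Sigma$ with $s_n>\sigma(A_n)-1$ and $s_n\to s-1$.
\end{lemma}

\begin{proof}
By Observation~\ref{ramsey}, $A=A_n$ has a clique $C$ with $|C|\to\infty$. Take $D$ from Lemma~\ref{clique}, let $E$ be its complement, and put $s_n=\sigma(A[E])$. Since $\sigma(A[D])<1$, inequality~\eqref{subadd} gives $s_n>\sigma(A)-1$.

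By Lemma~\ref{frames}, $a(v)=b$ for every $v\in E$. Fix $L$. Sampling as in Lemma~\ref{sample}, we find $E'\subset E$ with $|E'|\le L$ and $\sigma(A[E'])\ge s_n-O(1/L)$; here we use that $\lambda(A)$ is bounded away from $b$. Deleting at most $50L$ indices from $C$ leaves a clique $C'$ all of whose weights to $E'$ equal $b$. As $\lambda(A[C'])=1-1/|C'|$, we obtain
$$\sigma(A)\ge\sigma(A[C'])+\sigma(A[E'])\ge1+s_n-O(1/L)-o(1).$$
Since $L$ was arbitrary, $s_n\to s-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{speed} and~\ref{jumps}]
If $s$ is a limit of elements of $\Sigma$ larger than $s$, then by Lemma~\ref{split} the same is true of $s-1$, and so of $s-2,s-3,\ldots$. This is impossible, as $\Sigma\subset[0,\infty)$. So $\Sigma$ is well-ordered. If infinitely many dense matrices had $\sigma=s$, then $s-1$ would again be a limit from above. This proves Theorem~\ref{jumps}$(b)$.

If $s$ is a limit point of $\Sigma$, then $s-1$ lies in the closure of $\Sigma$, by Lemma~\ref{split}. Since $1\in\Sigma$, induction on $\lfloor s\rfloor$ shows that $\Sigma$ is closed and that its limit points lie in $1+\Sigma$. Conversely, the values of $\sigma$ on cliques increase strictly to $1$, so every element of $1+\Sigma$ is a limit point. The $j$th derived set of $\Sigma$ is therefore $j+\Sigma$. Its least element is $j$, which thus has position $\omega^j$ in $\Sigma$ for each $j\ge1$. Hence $\Sigma$ has order type $\omega^\omega$.

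It follows that $\Lambda_3$ is closed and has order type $\omega^\omega+1$, and that every $\alpha\ge0$ is a jump. By Lemma~\ref{frames}, $\Lambda_3$ consists of $b$ and the numbers $\lambda(\Gamma)$. All of these are entropies, and by Lemma~\ref{count} there are no others. This proves Theorem~\ref{jumps}.

Finally, if $\P$ is proper then $c(\P)<b$ by~\eqref{lower}. So Theorem~\ref{speed} follows from~\eqref{lower} and Lemma~\ref{count}.
\end{proof}

\section{Typical Oriented Graphs}\label{S:typical}

Fix an entropy $\alpha<b$. It is a jump, so $N$ and $h$ are defined. We first show that a nearly extremal matrix is close to a blow-up of a critical frame. We then improve the error to a power of $n$, and finally transfer the partition from templates to graphs.

We use the compactness theorem for coloured graph limits (see~\cite{FOSU,Lov}). It says that any sequence of triples of symmetric measurable functions $[0,1]^2\to[0,1]$ with sum $1$ has a subsequence which converges in the cut norm, after a measure-preserving bijection of $[0,1]$ is applied to each triple. Along this subsequence, for each $L$, the colourings of $K_L$ obtained by sampling converge in distribution.

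\begin{lemma}\label{stab}
Let $A_n$ be $3$-matrices with zero diagonal, and let $x_n$ be probability vectors whose largest entries tend to $0$. Suppose that $h(A_n,x_n)\to0$ and $x_n^TA_nx_n\ge\alpha-o(1)$. Then along a subsequence there are a critical frame $\Gamma$ with $\lambda(\Gamma)=\alpha$, and partitions $(U_i)_{i\in\Gamma}$ of the indices, such that $x_n(U_i)\to\xi_i$, and $A_n$ equals $K_{ij}$ on $U_i\times U_j$ outside a set of $(x_n\times x_n)$-measure $o(1)$.
\end{lemma}

\begin{proof}
Represent $A_n$ as a step function on $[0,1]^2$, with steps of lengths given by $x_n$. Pass to a limit $(W_0,W_1,W_b)$ of the indicators of the three weights. Put $a=W_1+bW_b$, and let $\bar a(s,s')$ be the largest $w$ with $W_w(s,s')>0$.

By Lemma~\ref{sample}, an $L\times L$ matrix with zero diagonal sampled from the limit has $\lambda\le\alpha$ almost surely. Given the sample points $s_1,\ldots,s_L$, the off-diagonal entries $\bar a(s_i,s_j)$ occur together with positive probability. So for bounded $f\ge0$, almost surely
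$$\sum_{i\ne j}\bar a(s_i,s_j)f(s_i)f(s_j)\le\alpha\Big(\sum_if(s_i)\Big)^2.$$
Taking expectations and letting $L\to\infty$, we get $\iint(\alpha-\bar a)f\otimes f\ge0$. But $a\le\bar a$ and $\iint a\ge\alpha$. Hence $a=\bar a$ almost everywhere, so each $W_w$ is an indicator function, and equality holds for $f=1$. Perturbing $f=1$ shows that the kernel $\alpha-a$ is positive semidefinite, with all row integrals equal to $0$.

Put $\tau=b/(b-1)$ and $\mu=(b-\alpha)/(b-1)>0$. The kernel $B=(b-a)/(b-1)$ is positive semidefinite, takes values in $\{0,1,\tau\}$, and has row integrals $\mu$. Let $\sum\kappa_j\psi_j\otimes\psi_j$ be its spectral expansion. Averaging over $I\times I$ and shrinking the interval $I$ to a point shows that $\sum\kappa_j\psi_j(s)^2\le\tau$ almost everywhere. Thus $B(s,s')=\langle z(s),z(s')\rangle$ almost everywhere, where $z(s)=(\sqrt{\kappa_j}\,\psi_j(s))_j\in\ell^2$.

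Let $Y$ be the support of the distribution of $z(s)$. By continuity, $\langle z,z'\rangle\in\{0,1,\tau\}$ for all $z,z'\in Y$, including $z=z'$. So $Y$ is discrete, and each $z\in Y$ has a mass $\xi_z>0$. The barycentre $\bar z=\sum\xi_zz$ satisfies $\langle\bar z,z\rangle=\mu$ for all $z\in Y$; in particular $0\notin Y$.

We claim that $Y$ is finite. Otherwise, let $e$ be a weak limit of distinct points $z_j\in Y$. Then $\langle\bar z,e\rangle=\mu$, and $\langle e,z\rangle\in\{0,1,\tau\}$ for all $z\in Y$. For large $j$ we have $\langle e,z_j\rangle=|e|^2$ and $z_j\ne e$, so $0<|e|^2<|z_j|^2$. Hence $|e|=1$, and by Cauchy--Schwarz $\langle e,z\rangle\in\{0,1\}$ on $Y$. The set $D=\{z\in Y:\langle e,z\rangle=1\}$ is infinite and has mass $\mu$. The vector $r=\sum_{z\in D}\xi_z(z-e)$ is orthogonal to $e$. Since inner products in $Y$ are non-negative,
$$\mu^2=\sum_{z\in D}\xi_z\langle\bar z,z\rangle\ge\Big|\sum_{z\in D}\xi_zz\Big|^2=\mu^2+|r|^2,$$
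and so $r=0$.

The vectors $z-e$ with $z\in D\setminus\{e\}$ have squared length $\tau-1<\sqrt3$, and pairwise inner products $0$ or $-1$. As in Lemma~\ref{clique}, the graph formed by the products $-1$ has components of order at most four. The equation $r=0$ says that on each component, $\xi$ is an eigenvector with eigenvalue $\tau-1$. This is impossible, as $\tau$ is transcendental. So $Y$ is finite.

The Gram matrix of $Y$ has diagonal entries $1$ or $\tau$ and other entries $0$ or $1$, and distinct unit vectors of $Y$ are orthogonal. Its determinant is thus a monic integer polynomial in $\tau$, and is non-zero. So the form with matrix $K=\big(b-(b-1)\langle z,z'\rangle\big)_{z,z'\in Y}$ is strictly concave on the simplex. As $K\xi=\alpha\mathbf1$, its unique maximiser is the positive vector $\xi$. Hence $K$ is dense, and by Lemma~\ref{frames} it is the matrix of a critical frame with $\lambda=\alpha$.

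Each $W_w$ is now the indicator of a finite union of product sets, so convergence in the cut norm implies convergence in $L^1$. Assign each index of $A_n$ to the class $z(s)$, where $s$ is a random point of its (rearranged) step, independently. Since the steps have measure $o(1)$, this gives the required partition with high probability.
\end{proof}

\begin{lemma}\label{polystab}
Let $0<\gamma<1$. For infinitely many $n$, let $A=A_n$ be a $3$-matrix of order $n$ with zero diagonal, such that $h(A)\le n^{-\gamma}$ and the uniform vector $x$ satisfies $x^TAx\ge\alpha-n^{-\gamma}$. Then along a subsequence there are a critical frame $\Gamma$ with $\lambda(\Gamma)=\alpha$, and partitions $V_0\cup\bigcup_{i\in\Gamma}V_i$ of the indices, such that
\begin{enumerate}
\item[$(a)$] $|V_0|\le2n^{1-\gamma/(16N)}$ and $|V_i|=(\xi_i+o(1))n$;
\item[$(b)$] for all $i,j\in\Gamma$ and every $v\in V_i$, we have $A_{vu}=K_{ij}$ for all but $o(n)$ indices $u\in V_j$, uniformly in $v$.
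\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Gamma$ and $(U_i)$ from Lemma~\ref{stab}. We call the indices of $A$ vertices, and put $\Delta=n^{-\gamma/(2N+2)}$. A tuple of at most $N$ vertices is \emph{sound} if each of its non-empty subtuples, when completed to an $N$-tuple by independent uniform vertices, is heavy with probability at most $n^{-\gamma/2}$. By Markov's inequality, a random tuple is unsound with probability $O(n^{-\gamma/2})$.

\medskip
\noindent\emph{Step 1: adjoining a copy of $K$.} Let $(v_1,\ldots,v_l)$ be sound. Suppose that there are sets $U_i'\subset U_i$ of size $\Omega(n)$, on each of which each $v_j$ has constant weight. Form a matrix on $\Gamma\cup\{v_1,\ldots,v_l\}$ from $K$, from $A$, and from these constant weights. We claim that it has $\lambda\le\alpha$ when $n$ is large.

Fix a large $L$, and choose $L$ independent random vertices from each $U_i'$. With probability $1-o(1)$, the weights between them are as prescribed by $K$, and together with $v_1,\ldots,v_l$ they contain no heavy tuple. They then span a matrix with $\lambda\le\alpha$. Spreading the mass of each $i\in\Gamma$ evenly over its $L$ vertices loses at most $1/L$. So our matrix has $\lambda\le\alpha+1/L$, and the claim follows because $\alpha$ is a jump.

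\medskip
\noindent\emph{Step 2: profiles.} Let $Q=\alpha J-A$. Let $S$ consist of the $\lceil\sqrt\Delta\,n\rceil$ vertices with the largest values of $(Qx)_v$, and let $x_S$ be the restriction of $x$ to $S$. Lemma~\ref{sample} gives $(x-x_S)^TQ(x-x_S)\ge-O(\Delta)$. Expanding, we get $x_S^TQx\le O(\Delta)$. Hence $(Ax)_v\ge\alpha-O(\sqrt\Delta)$ for every $v\notin S$. Let $V'$ be the set of sound vertices outside $S$; it omits $O(\sqrt\Delta\,n)$ vertices.

We claim that each $v\in V'$ has a \emph{profile} $q(v)\in\{0,1,b\}^\Gamma$, such that $\xi\cdot q(v)=\alpha$ and $A_{vu}=q_i(v)$ for all but $o(n)$ vertices $u\in U_i$, uniformly in $v$. Take any sequence of vertices $v\in V'$, and pass to a subsequence on which the proportion of each weight from $v$ to each $U_i$ converges. Let $q_i$ be the largest weight with positive limiting proportion in $U_i$. By Step~1, $\xi$ remains a maximiser when $K$ is bordered by $q$, so $\xi\cdot q\le\alpha$. On the other hand, $\alpha\le\lim(Ax)_v\le\xi\cdot q$, and the last inequality is strict unless each $q_i$ has limiting proportion $1$. This proves the claim.

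The rows of $K$ are distinct. Let $V_i$ be the set of $v\in V'$ whose profile is row $i$, and let $R$ be the rest of $V'$. Then $|V_i\triangle U_i|=o(n)$ and $(b)$ holds. It remains to prove that $y=|R|/|V'|$ is at most $n^{-\gamma/(16N)}$ for large $n$. Suppose that this fails along a subsequence.

\medskip
\noindent\emph{Step 3: collapsing the parts.} Let $A^+$ be the matrix on $\Gamma\cup V'$ formed from $K$, from $A$, and from the profiles, and let $Q^+=\alpha J-A^+$. Then $Q^+\xi=0$. By Step~1, the vertices in any heavy tuple of $A^+$ form an unsound tuple. So by Lemma~\ref{sample}, every probability vector whose entries on $V'$ are $O(1/n)$ has value at most $\alpha+O(\Delta)$ in $A^+$. Let $\nu_i$ and $\nu$ be the uniform distributions on $V_i$ and $R$. We make three observations.

First, suppose that $i$ has no loop, $u\in V_i$, $v\in V'$, and $(u,v)$ is sound. Moving the mass $\xi_i$ from $i$ to $u$ gives another maximiser of $A^+[\Gamma\cup\{u,v\}]$. The average weight from $v$ to this maximiser is at most $\alpha=\xi\cdot q(v)$, so $A_{uv}\le q_i(v)$.

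Second, suppose that $i$ has a loop and $v\in V'\setminus V_i$. Then $q_i(v)=b$, since otherwise $q(v)$ is coordinatewise at most row $i$, and $\xi\cdot q(v)=\alpha$ forces equality. So again $A_{uv}\le q_i(v)$ for $u\in V_i$.

Third, if $i$ has a loop, then moving the mass $\xi_i$ from $i$ to $\nu_i$ gives the value $\alpha+\xi_i^2(\nu_i^TA\nu_i-1)$. So $\nu_i^TA\nu_i\le1+O(\Delta)$.

The uniform vector on $V'$ has value at least $\alpha-O(\sqrt\Delta)$. By these observations, the same is true of the vector obtained from it by moving the mass of each $V_i$ to $i$. Write this vector as $\xi+y(\nu+\zeta)$, where $\zeta\in\mathbb R^\Gamma$ and $\sum\zeta_i=-1$. Since $Q^+\xi=0$,
\begin{equation}\label{second}
(\nu+\zeta)^TQ^+(\nu+\zeta)\le O(\sqrt\Delta/y^2)=o(1).
\end{equation}
By Observation~\ref{dense}, $\zeta^TQ^+\zeta=\Omega(|\zeta+\xi|^2)$. So~\eqref{second} implies that $\zeta$ is bounded.

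\medskip
\noindent\emph{Step 4: magnifying $R$.} Fix $s>0$ so small that $\xi_i+s\zeta_i\ge\xi_i/2$ for all $i$ and $n$, and consider the probability vector
$$x'=s\nu+\sum_{i\in\Gamma}(\xi_i+s\zeta_i)\nu_i.$$
Its value in $A$ differs by $o(1)$ from that of $\xi+s(\nu+\zeta)$ in $A^+$, so is at least $\alpha-o(1)$ by~\eqref{second}. Also $h(A,x')=O(y^{-N}n^{-\gamma})=o(1)$. Lemma~\ref{stab} therefore gives a second partition, indexed by a critical frame $\Gamma'$ with matrix $K'$ and $\lambda(\Gamma')=\alpha$.

For each $i\in\Gamma$, choose a class $\psi(i)\in\Gamma'$ containing a constant proportion of $V_i$. Comparing the two partitions gives $K'_{\psi(i)\psi(j)}=K_{ij}$ for all $i$ and $j$. As $\Gamma'$ is critical and $\lambda(\Gamma)=\lambda(\Gamma')$, the map $\psi$ is onto. Now a constant proportion of $R$ has a common profile $q$ and lies in a common class, which must be $\psi(i)$ for some $i$. Then $q_j=K'_{\psi(i)\psi(j)}=K_{ij}$ for all $j$, contrary to the definition of $R$.
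\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $\alpha=c(\P)$. Take $m$ and $\gamma_0$ from Lemma~\ref{fewbad}, and put $\gamma=\gamma_0/2$ and $\eps=\gamma/(32N)$. By Theorem~\ref{jumps} there is $0<\delta_0<1/2$ such that no entropy lies in $(0,\delta_0]\cup(1,1+\delta_0]$. Let $d$ be large in terms of $\P$ and $\delta_0$.

For $j\in\{0,1\}$, let $\Q_j$ consist of the oriented graphs which contain induced copies of at most $2^{(j+\delta_0)\binom d2}$ of the labelled oriented graphs on $[d]$. This is a finite union of hereditary classes, each with at most that many members on $[d]$. So $c(\Q_j)\le j+\delta_0$ by~\eqref{lower}, and hence $c(\Q_j)\le j$. Equality holds, since $\Q_0$ contains all empty graphs and $\Q_1$ contains all tournaments.

Fix $\kappa>0$. Let $\F$ be the set of graphs in $\P^n$ which have no partition as in the theorem, where the sizes $|V_i|$ are required to be within $\kappa n$ of $\xi_in$. By~\eqref{lower}, and since $\kappa$ is arbitrary, it is enough to show that $\log|\F|<\alpha\binom n2-n^{2-\gamma_0}$ for large $n$. Suppose that this fails for infinitely many $n$.

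\medskip
\noindent\emph{Choosing a template.} Apply Lemma~\ref{pin} to $\F$. Let $T'(uv)=\{s:p_{uv}(s)\ge1/10\}$, and let $I$ be the number of pairs with $T'(uv)\ne T(uv)$. On such a pair $p_{uv}$ is far from uniform on $T(uv)$, so $H(p_{uv})\le\log|T(uv)|-c_0$ for an absolute constant $c_0>0$. Hence
$$\E\KL(\pi\|p)+c_0\,\E I\le\E\,w(T)-\alpha\binom n2+O(n^{2-\gamma_0}).$$
Lemma~\ref{fewbad} applies to $T$ with probability at least $1-n^{-1/8}$, so the positive part of $w(T)-\alpha\binom n2$ has expectation $O(n^{2-\gamma_0})$. It follows that each of $\KL(\pi\|p)$, $I$ and $|w(T)-\alpha\binom n2|$ has expectation $O(n^{2-\gamma_0})$.

By Markov's inequality we may fix a value of $Z$ for which $\KL(\pi\|p)\le n^{2-\gamma}$ and $A_{T'}$ satisfies the hypotheses of Lemma~\ref{polystab}. Pass to a subsequence, take $\Gamma$ and $(V_i)$ from that lemma, and add $[t]$ to $V_0$.

\medskip
\noindent\emph{Packing obstructions.} An \emph{obstruction} in $G$ is a minimal set $U$ of one of two kinds. Either $U\subset V_i$ and $G[U]\notin\Q_{K_{ii}}$; or $U\subset V_i\cup V_j$ for an edge $ij$ with $i\ne j$, and every $d\times d$ array occurs between $U\cap V_i$ and $U\cap V_j$. Obstructions have size at most $2d\,3^{d^2}$. Every $G\in\F$ has at least $n^{1-2\eps}$ disjoint obstructions, since otherwise moving a maximal disjoint family into $V_0$ would give a partition as in the theorem.

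For each $G$, select such a family, and record it together with the graphs induced on its members. This record has entropy $O(n\log n)$, and conditioning on it increases $\KL(\pi\|p)$ on average by that amount. So we may fix the record in such a way that the conditional law $\pi'$ satisfies $\KL(\pi'\|p)\le2n^{2-\gamma}$.

Put $\ell_i=\lceil d\,\xi_i/\min_j\xi_j\rceil\ge d$ and $\ell=\sum_i\ell_i$. Choose a random obstruction $U$ from the record, and random sets $M_i\subset V_i\setminus U$ of size $\ell_i$. Let $E$ be the set of pairs in $U\cup\bigcup M_i$ which do not lie inside $U$. Any given pair belongs to $E$ with probability $O(n^{2\eps-2})$.

The chain rule writes $\KL(\pi'\|p)$ as a sum of non-negative terms, one for each pair. As $p$ is a product measure, convexity shows that the relative entropy of the marginals on $E$ is at most the sum of the terms belonging to $E$. Its expectation is therefore $O(n^{2\eps-\gamma})=o(1)$. Also, by Lemma~\ref{polystab}$(b)$, with probability $1-o(1)$ every pair in $E$ has the weight prescribed by $K$.

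Fix a choice with these weights and with relative entropy $o(1)$. Each realisation of $T'$ on $E$ has $p$-probability at least $10^{-|E|}$, so by~\eqref{support} it has positive probability under $\pi'$. Thus every such realisation, together with the recorded graph on $U$, is a member of $\P$.

\medskip
\noindent\emph{Counting.} Split $[\ell]$ into classes of sizes $\ell_i$. The weights prescribed by $K$ on the pairs of $[\ell]$ add up to at least $\alpha\binom\ell2-O(\ell)$. Suppose that $U\subset V_i$ is of the first kind. Send $d$ fixed labels of class $i$ into $U$, and all other labels into the corresponding sets $M_j$. We can obtain more than $2^{(K_{ii}+\delta_0)\binom d2}$ graphs on the $d$ labels, and for each of them all other pairs vary freely within $T'$. Hence
$$\log|\P^\ell|\ge\alpha\binom\ell2+\delta_0\binom d2-O(\ell).$$
If $U$ is of the second kind, send $d$ labels from each of the classes $i$ and $j$ into $U$. We obtain $3^{d^2}$ arrays between them in place of $2^{d^2}$. We lose nothing inside the two sets of labels, since neither end of an edge has a loop. So the same inequality holds.

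There are finitely many possible frames $\Gamma$, by Theorem~\ref{jumps}$(b)$. So $\ell=\Theta(d)$, and the implied constants in this count depend only on $\alpha$. For large $d$ this contradicts $c(\P)=\alpha$.
\end{proof}

If $\P$ consists of tournaments, then the weight $b$ never occurs in this proof. So, unless $\P$ contains all tournaments, $\Gamma$ is a complete graph $K_r$ without loops. Thus $c(\P)=1-1/r$, and almost every member of $\P$ consists of $r$ tournaments of bounded VC-dimension and at most $n^{1-\eps}$ further vertices.

\section{Directed Graph Properties}\label{S:directed}

Now let $k=4$. A large clique need no longer split off as in Lemma~\ref{split}. However, below $\log\sqrt6=(1+b)/2$ there is room for essentially only one such clique.

\begin{lemma}\label{below}
For $k=4$, every $0\le\alpha<(1+b)/2$ is a jump.
\end{lemma}

\begin{proof}
Otherwise there are dense $4$-matrices $A=A_n$ with $\lambda(A_n)$ decreasing strictly to $\alpha$. Their orders tend to infinity, so they have cliques $C$ with $|C|\to\infty$. Take $a(v)$ and $D$ from Lemma~\ref{clique}, and let $E$ be the complement of $D$.

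The size of $E$ is bounded. If not, then by Observation~\ref{ramsey}, for any fixed $L$ it contains a clique $C'$ of size $L$ for infinitely many $n$. We have $a(v)\ge b$ on $C'$, so some $L$ indices of $C$ have weight at least $b$ to all of $C'$. This gives $\alpha\ge(1+b)/2-O(1/L)$, which is false for large $L$.

Next, each $v\in E$ has $A_{uv}\ne a(v)$ for indices $u$ in at most $50$ components of $D$. Indeed, $51$ such indices from distinct components, together with the indices of $C$ outside those components, would form a large clique violating Lemma~\ref{clique}$(a)$. Let $F$ be the union of $E$ and all of these components. Then $|F|$ is bounded, and $A_{uv}=a(v)$ whenever $v\in F$ and $u\notin F$.

Let $A^*$ consist of $A[F]$ and one new index, with diagonal entry $1$ and weight $a(v)$ to each $v\in F$. We may assume that $A^*$ does not depend on $n$. Since $\lambda(A[D])\le1$, we have $\lambda(A)\le\lambda(A^*)$. Spreading the mass of the new index over $C\setminus F$ gives $\lambda(A)\ge\lambda(A^*)-o(1)$. So $\lambda(A)\le\lambda(A^*)=\alpha$, a contradiction.
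\end{proof}

Our constructions use the small gap $\beta=2-b=0.4150\ldots$ between the two largest weights. Let $H$ be a finite or countable graph of bounded degree, partitioned into independent sets $H_0$, $H_1$ and $H_2$, where $|H_2|\le1$. Add two new indices $f_0$ and $f_1$, and consider the three classes $H_0\cup\{f_0\}$, $H_1\cup\{f_1\}$ and $H_2$. The matrix $A_H$ has weight $2$ on the edges of $H$, weight $b$ on all other pairs from different classes, and weight $1$ on pairs from the same class. Its diagonal is $1$ at $f_0$ and $f_1$, and $0$ elsewhere. If a probability vector $x$ gives masses $X_0,X_1,X_2$ to the classes, then
\begin{equation}\label{form}
x^TA_Hx=b-(b-1)(X_0^2+X_1^2+X_2^2)-\sum_{v\in V(H)}x_v^2+2\beta\sum_{uv\in E(H)}x_ux_v.
\end{equation}
Let $\lambda_H$ be the supremum of this expression.

Associate with the weights $0$, $1$, $b$ and $2$ the following sets of states: no arc, exactly one arc, at most one arc, and all states. Each map from $[n]$ to the indices of $A_H$ then defines a template. Let $\P_H$ be the hereditary property formed by the realisations of these templates.

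Such a template is determined by the fibres of the map, the class and diagonal entry of each fibre, and a graph of bounded degree on the fibres. So there are only $n^{O(n)}$ of them, even if $H$ ranges over all graphs with a given bound on the degrees. Each has weight at most $\lambda_Hn^2/2$, and a random map shows that one has weight at least $\lambda_H\binom n2$. In particular, $c(\P_H)=\lambda_H$.

\begin{proof}[Proof of Theorem~\ref{directed}]
Part $(a)$ follows from~\eqref{lower} and Lemmas~\ref{count} and~\ref{below}.

For $(b)$, put $\alpha=(1+b)/2$. Shearer~\cite{She} proved that every real number at least $\sqrt{2+\sqrt5}=2.058\ldots$ is a limit point of spectral radii of finite graphs. Since $1/\beta=2.409\ldots$, there are graphs $H$ whose spectral radii $\varrho$ decrease strictly to $1/\beta$. Their degrees are at most $\varrho^2$, and by taking double covers we may assume that they are bipartite. Take $H_2=\emptyset$.

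By~\eqref{form}, $\lambda_H\le\alpha+\beta\varrho-1$. Also $\lambda_H>\alpha$: put a small multiple of the Perron vector on $H$, and use $f_0$ and $f_1$ to make $X_0=X_1=1/2$. Passing to a subsequence, we obtain properties $\P_{H(j)}$ whose entropies $\lambda_j$ decrease strictly to $\alpha$.

Given $f$, choose $n_1<n_2<\cdots$ so that $\lambda_{j+1}\binom n2\ge\alpha n^2/2+f(n)$ for all $n>n_j$. Let $\P$ be the union over $j$ of the members of $\P_{H(j)}$ with at most $n_j$ vertices. For $n_j<n\le n_{j+1}$, the count of templates above gives
$$\lambda_{j+1}\binom n2\le\log|\P^n|\le\lambda_{j+1}\frac{n^2}2+O(n\log n).$$
So $\P$ has the required entropy and speed.

For $(c)$, let $H$ be an infinite path $g,s_0,s_1,\ldots$, with $k_j\in\{0,1\}$ leaves attached to $s_j$. Let $H_2=\{g\}$, and let $H_0$ and $H_1$ be the colour classes of $H-g$. Suppose that numbers $\rho_j\in(0,1)$ satisfy
\begin{equation}\label{rec}
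1/\rho_j=1/\beta-k_j\beta-\rho_{j+1}\qquad\text{for all }j\ge0.
\end{equation}
Put $\rho(s_j)=\rho_j$, and $\rho(v)=\beta$ for each attached leaf $v$. For $v\ne g$, let $v^-$ be the neighbour of $v$ which is nearer to $g$. Completing squares in~\eqref{form}, we obtain
$$x^TA_Hx=b-(b-1)(X_0^2+X_1^2)-(b-\beta\rho_0)x_g^2-\beta\sum_{v\in V(H)\setminus\{g\}}\frac{\big(x_v-\rho(v)x_{v^-}\big)^2}{\rho(v)}.$$
Hence
\begin{equation}\label{value}
\lambda_H\le b-\Big(\frac2{b-1}+\frac1{b-\beta\rho_0}\Big)^{-1}.
\end{equation}
Equality holds if we can arrange that $x_v=\rho(v)x_{v^-}$ for all $v\in V(H)\setminus\{g\}$, and that $X_0=X_1=x_g(b-\beta\rho_0)/(b-1)$. This last quantity is at least $2x_g$. So equality holds whenever the first condition puts mass at most $2x_g$ on $H-g$, because the remaining mass can be placed on $f_0$ and $f_1$.

Let $I=[0.55,0.97]$. If $\rho\in I$, then $1/\beta-1/\rho\in[0.59,1.38]$, so $1/\beta-1/\rho-k'\beta\in I$ for some $k'\in\{0,1\}$. We may therefore choose $\rho_{11}\in I$ arbitrarily, and then solve~\eqref{rec} with $\rho_j\in I$ for all $j\ge11$. Put $k_0=\cdots=k_{10}=0$, and define $\rho_{10},\ldots,\rho_0$ by~\eqref{rec}. Then $\rho_{10}\le0.7$ and $\rho_0,\ldots,\rho_9\le0.6$. The mass on $H-g$ is thus at most
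$$\Big(\sum_{j\ge1}0.6^j+0.6^{10}(1+\beta)\sum_{j\ge1}0.97^j\Big)x_g<2x_g,$$
and equality holds in~\eqref{value}. The right-hand side of~\eqref{value} is a continuous, strictly increasing function of $\rho_{11}$. So the entropies $c(\P_H)$ fill a non-trivial interval.

Finally, given properties $\P$ and $\P'$ of entropies $c,c'<2$, consider the directed graphs whose vertices can be partitioned into a member of $\P$ and a member of $\P'$. They form a hereditary property of entropy
$$c''=2-\min_{0\le s\le1}\big((2-c)s^2+(2-c')(1-s)^2\big),$$
and so $1/(2-c'')=1/(2-c)+1/(2-c')$. The set of values of $1/(2-c)$ is thus closed under addition and contains a non-trivial interval. It therefore contains all sufficiently large real numbers. Since $2$ is the entropy of the class of all directed graphs, this proves $(c)$.
\end{proof}

\end{document}
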